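\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathsf W}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf Sharp stability of Kantorovich potentials\\ on metric measure spaces}
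\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove stability estimates for Kantorovich potentials on $\RCD(K,N)$ spaces in every $L^q$ norm and for every Wasserstein distance $W_p$, with both marginals allowed to vary. The H\"older exponent is $\min\{\frac12,\frac{1+N/q}{1+N/p}\}$, with a logarithmic correction at $(p,q)=(N,\infty)$, and it is optimal for $N\ge2$. In particular, the square-root estimate of Han and Zhu holds in the uniform norm as soon as $p>N$. The proof is a level set argument and does not use the heat kernel. We also show that the Lipschitz stability recently discovered for log-concave sources has no counterpart under Ricci curvature bounds: it is destroyed by an arbitrarily $C^2$-small perturbation of the flat metric of a square.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
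\subsection{Background and Motivation}
Let $\rho,\mu$ be compactly supported probability measures on a metric space $(X,\d)$, and let $c(x,y)=\frac12\d^2(x,y)$. The least cost of transporting $\rho$ to $\mu$ is the value of the dual problem
\begin{equation}\label{KD}
\sup_{\phi(x)+\psi(y)\le c(x,y)}\Big\{\int\phi\,\d\rho+\int\psi\,\d\mu\Big\},\tag{KD}
\end{equation}
whose maximizers are the Kantorovich potentials \cite{V}. We study how fast the potential $\phi=\phi_\mu$ can change when the marginals are perturbed.

For sources with density bounded above and below, the estimate
\begin{equation}\label{known}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\le CW_1^{1/2}(\mu,\nu)
\end{equation}
is due to Delalande--M\'erigot \cite{DM} on convex bodies, to Letrouit--M\'erigot \cite{LM} on Euclidean John domains, and to Kitagawa--Letrouit--M\'erigot \cite{KLM} on Riemannian manifolds. Han and Zhu \cite[Theorem 1.1]{HZ1} reached $\RCD(K,N)$ spaces, with the $L^1$ norm on the left. They later obtained \eqref{known} itself on these spaces \cite{HZ2}, and also treated sub-Riemannian structures \cite{HZ2,HZ3}. The example in \cite[\S5.4]{HZ2} shows that no exponent larger than $\frac12$ works in \eqref{known} for all dimensions at once.

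In Euclidean space, convexity of the source gives more. The Lipschitz bound
\begin{equation}\label{lip}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\le CW_2(\mu,\nu)
\end{equation}
holds for the uniform measure on a convex body \cite{OAI}, and for log-concave sources which are compactly supported or uniformly log-concave \cite{LMan}; see also \cite{Ruan}. In other directions, Ford has bounded the $L^\infty$ diameter of the set of potentials \cite{F1} and proved stability of plans in both marginals \cite{F2}, and Bansil--Kitagawa \cite{BK} studied perturbations of the masses of a discrete target.

Two questions arise. What is the best exponent on $\RCD(K,N)$ spaces, for a given norm and a given Wasserstein distance? And does \eqref{lip} hold on a positively curved $\RCD$ space when the source is the reference measure, which is the natural analogue of a uniformly log-concave measure? We answer both.

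\subsection{General Setting}\label{setting}
\paragraph{A. Metric measure spaces:} $(X,\d,\mm)$ is an $\RCD(K,N)$ space with $1<N<\infty$ and $\operatorname{supp}\mm=X$; see \cite{St,AGS,G,EKS}. Such a space is proper and geodesic. We fix a compact set $Y\subseteq X$, which may be taken large enough to contain the source, and put $D=\diam Y$.

\paragraph{B. Source measures:} Let $S\subseteq Y$ be open in $X$, and set $\delta(x)=\min\{\d(x,X\setminus S),D\}$. We assume that $S$ is a John domain with constant $\eta\in(0,1]$: there is $x_0\in S$ such that each $x\in S$ is the starting point of a unit speed curve $\gamma$ which ends at $x_0$ and satisfies $\delta(\gamma(t))\ge\eta t$. The truncation at $D$ matters only when $S=X$ is compact, in which case geodesics give $\eta=1$. The source is a probability measure $\rho$ with
\[
a_1\mm|_S\le\rho\le a_2\mm|_S,\qquad 0<a_1\le a_2<\infty .
\]

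\paragraph{C. Kantorovich potentials:} For $\psi\in C(Y)$ write $\psi^c(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\}$. By a Kantorovich potential between two measures in $\mathcal P(Y)$ we mean a function $\phi=\psi^c$ such that $(\phi,\psi)$ solves the dual problem. We may and do take $\phi$ and $\psi$ to be $D$-Lipschitz on $Y$. Every potential is normalized by $\int\phi\,\d\rho=0$, even if its source is not $\rho$. The potential from $\rho$ to $\mu$ is denoted by $\phi_\mu$; its uniqueness on $S$ is a special case of Theorem \ref{main}.

\subsection{Main Results}
For $1\le p,q\le\infty$, with the convention $1/\infty=0$, put
\[
\alpha(p,q)=\min\Big\{\frac12,\ \frac{1+N/q}{1+N/p}\Big\}.
\]

\begin{theorem}\label{main}
In the setting of \S\ref{setting}, let $1\le p,q\le\infty$ and $\tilde\rho,\mu,\nu\in\mathcal P(Y)$. Let $\phi_0$ be a Kantorovich potential from $\rho$ to $\mu$, let $\phi_1$ be any Kantorovich potential from $\tilde\rho$ to $\nu$, and put $\W=W_p(\rho,\tilde\rho)+W_p(\mu,\nu)$. If $(p,q)\ne(N,\infty)$, then
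\begin{equation}\label{eq:main}
\|\phi_0-\phi_1\|_{L^q(\rho)}\le C\,\W^{\alpha(p,q)} .
\end{equation}
If $(p,q)=(N,\infty)$, then
\begin{equation}\label{eq:log}
\|\phi_0-\phi_1\|_{L^\infty(\rho)}\le C\,\W^{1/2}\big(\log(e+1/\W)\big)^{1-\frac1{2N}} .
\end{equation}
The constant $C$ depends only on $K,N,a_1,a_2,\eta,D,p,q$.
\end{theorem}

Nothing is assumed about $\tilde\rho$; it may be an empirical measure. For $\tilde\rho=\rho$, the cases $(p,q)=(1,1)$ and $(1,2)$ are the theorems of \cite{HZ1} and \cite{HZ2}. For $p<N$ the exponent $\frac12$ persists up to and including $q=2Np/(N-p)$, and for $p>N$ it holds in the uniform norm.

\begin{corollary}\label{cor}
If $N<p\le\infty$, then $\sup_S|\phi_\mu-\phi_\nu|\le CW_p^{1/2}(\mu,\nu)$ for all $\mu,\nu\in\mathcal P(Y)$. In particular, this holds with $S=Y=X$ on every compact $\RCD(K,N)$ space.
\end{corollary}

This cannot be deduced from a $W_1$ estimate. Interpolating \eqref{known} with the Lipschitz bound on the potentials gives the uniform exponent $\frac1{N+2}$, and by Theorem \ref{opt} below no uniform estimate in terms of $W_1$ does better than $\frac1{N+1}$.

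The estimate of \cite{HZ1} can also be sharpened in its own norm, by replacing $W_1^{1/2}$ with a smaller quantity. Let $\Pi(\mu,\nu)$ be the set of couplings, and define
\[
\Theta(\mu,\nu)=\inf\Big\{\eps>0:\ \min_{\pi\in\Pi(\mu,\nu)}\int\min\{\d,\eps\}\,\d\pi\le\eps^2\Big\}.
\]
An optimal coupling for $W_1$ and a maximal coupling show that
\[
\Theta(\mu,\nu)\le\min\big\{W_1^{1/2}(\mu,\nu),\ \|\mu-\nu\|_{\rm TV}\big\}.
\]

\begin{theorem}\label{linear}
For $\phi_0,\phi_1$ as in Theorem \ref{main},
\[
\sup_{t>0}\ t\,\rho\big(|\phi_0-\phi_1|>t\big)^{1-\frac1N}\le C\big(\Theta(\rho,\tilde\rho)+\Theta(\mu,\nu)\big),
\]
with $C=C(K,N,a_1,a_2,\eta,D)$. In particular, for $q<\frac N{N-1}$ the potentials in $L^q(\rho)$ depend on the marginals in a Lipschitz way with respect to total variation.
\end{theorem}

These estimates are optimal, already for a fixed source.

\begin{theorem}\label{opt}
Let $N\ge2$ and $K<0$. Each of the following modified statements fails for some fixed $X,S,Y,\rho$ as in \S\ref{setting}, with $\tilde\rho=\rho$, whatever the constant $C$:
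\begin{enumerate}
\item[(i)] \eqref{eq:main} with an exponent larger than $\alpha(p,q)$, for any given $1\le p,q\le\infty$;
\item[(ii)] $\|\phi_\mu-\phi_\nu\|_{L^q(\rho)}\le C\|\mu-\nu\|_{\rm TV}$, for any given $q>\frac N{N-1}$;
\item[(iii)] \eqref{eq:log} with a smaller power of the logarithm, provided $N\ge3$.
\end{enumerate}
\end{theorem}

The barrier $\frac12$ in (i) is present even on a convex domain, for the most regular densities, in the weakest norm and for the strongest distance.

\begin{theorem}\label{curved}
For every $\eps_0>0$ there is $F\in C^2_c((0,1))$ with $\|F\|_{C^2}\le\eps_0$ and with the following property. Equip $Q=[0,1]^2$ with the metric $(1+2F(z))\,\d x^2+\d z^2$, and let $\rho\in\mathcal P(Q)$ have a positive Lipschitz density. Then there are no $\alpha>\frac12$ and $C<\infty$ such that
\[
\|\phi_\mu-\phi_\nu\|_{L^1(\rho)}\le CW_\infty^\alpha(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal P(Q).
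\]
Consequently, for every $K\in\R$ and $N>2$, and for every $K<0$ and $N=2$, there is a compact $\RCD(K,N)$ space on which no such estimate holds for $\rho=\mm$. In particular \eqref{lip} fails there.
\end{theorem}

We do not determine the best power of the logarithm when $2\le N<3$, and we make no optimality claim for $N<2$. We also leave open the best exponent for a single $C^\infty$ metric with a smooth density.

\subsection{Strategy: level sets of the difference of potentials}
The proofs of \eqref{known} cited above rest on a global strong concavity inequality for the Kantorovich functional, which sees the perturbation only through $W_1$. We instead estimate $h=\phi_0-\phi_1$ one level at a time, in the spirit of the truncation and rearrangement methods for elliptic equations of De Giorgi, Maz'ya and Talenti \cite{Maz,Tal}.

We first show that the gradient of a function $g$ close to $h$ is controlled by the pointwise duality gap (Proposition \ref{grad}). Here we use the Gibbs regularization of the $c$-transform from \cite{KLM}, and the idea of \cite[\S2.3]{HZ1} that the variance of the regularized gradients is controlled by a Laplacian. Coercivity estimates for the duality gap in Euclidean space are due to M\'erigot \cite{Mer}. Our inequality holds without regularization and for an arbitrary test function, so that it can be tested with a function of $g$ itself. Together with an isoperimetric inequality, it bounds the distance between consecutive dyadic quantiles of $h$ by the mass transported across the levels between them (Proposition \ref{level}). Only the part of the perturbation near these levels contributes. This is why larger values of $p$ give better estimates.

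\medskip
\noindent{\bf Organization.} Section \ref{sec2} contains the proofs of Theorems \ref{main} and \ref{linear}. The examples behind Theorems \ref{opt} and \ref{curved} are constructed in Section \ref{sec3}. Appendix \ref{app} proves the isoperimetric inequality on John domains.

\section{Stability of Kantorovich potentials}\label{sec2}
In this section and in the appendix, $C$ denotes constants depending only on $K,N,a_1,a_2,\eta,D$; in \S\ref{sum} they may also depend on $p,q$. We write $f_B$ for the $\mm$-average of $f$ on $B$, and $|I|$ for the length of an interval.

\subsection{Calculus on RCD spaces}
We use the first order calculus of \cite{G,GP}. Gradients of locally Lipschitz functions belong locally to a Hilbert module, and satisfy locality, the chain rule and the Leibniz rule. The norm $|\nabla f|$ agrees almost everywhere with the local Lipschitz constant \cite{Ch}. We need three further facts.

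By the Bishop--Gromov inequality \cite[Theorem 2.3]{St}, $\mm$ is doubling on every bounded range of radii. Since $\mm(S)\ge1/a_2$, the same inequality gives
\begin{equation}\label{volume}
\mm(B(x,s))\ge C^{-1}s^N\qquad(x\in S,\ 0<s\le D).
\end{equation}
By \cite{Raj}, for every Lipschitz $f$ and every ball $B$ of radius $s\le D$,
\begin{equation}\label{poinc}
|f-f_B|_B\le Cs\,|\nabla f|_{2B}.
\end{equation}
Finally, by the Laplacian comparison \cite[Theorem 5.14]{G}, there is $\Lambda=\Lambda(K,N,D)$ such that
\begin{equation}\label{lap}
-\int\langle\nabla\xi,\nabla c(\cdot,y)\rangle\,\d\mm\le\Lambda\int\xi\,\d\mm
\end{equation}
for every $y\in Y$ and every Lipschitz $\xi\ge0$ vanishing outside $S$.

\subsection{Interpolation of potentials}
Let $\phi_0=\psi_0^c$ and $\phi_1=\psi_1^c$ be as in Theorem \ref{main}. Set
\[
v=\psi_1-\psi_0,\qquad\phi_s=(\psi_0+sv)^c\quad(0\le s\le1),
\]
and define on $Y$
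\begin{gather*}
h=\phi_0-\phi_1,\qquad g=2(\phi_0-\phi_{1/2}),\\
h_-(x)=\max\big\{v(y):\ y\in Y,\ \phi_0(x)+\psi_0(y)=c(x,y)\big\},\qquad G=h-h_- .
\end{gather*}
On $Y$, the functions $v$ and $h$ are $2D$-Lipschitz, $g$ is $4D$-Lipschitz, and $h_-$ is upper semicontinuous. Testing the definition of $\phi_s(x)$ with a point $y$ that realizes $h_-(x)$ gives
\begin{equation}\label{slope}
\phi_0-\phi_s\ge s\,h_- .
\end{equation}
Since $s\mapsto\phi_s(x)$ is concave, it follows that
\begin{equation}\label{order}
h_-\le g\le h .
\end{equation}
The function $G\ge0$ is the pointwise duality gap. Working with $g$ in place of $h$ allows us to use the optimal plan from $\rho$ alone, so that no assumption on $\tilde\rho$ is needed.

\subsection{Gradient estimate}
\begin{proposition}\label{grad}
For every Lipschitz $\xi\ge0$ vanishing outside $S$,
\[
\int_S\xi\,\frac{|\nabla g|^2}{G}\,\d\mm\le4\int_S\big(\Lambda\xi+D|\nabla\xi|\big)\,\d\mm,
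\]
with the convention $0/0=0$.
\end{proposition}

\begin{proof}
{\bf Step 1: regularization.} For $n>4$ choose a $\frac1n$-net $y_1,\dots,y_M$ of $Y$, and $\eps>0$ with $\eps\log M\le\frac1n$. Write $f_i=c(\cdot,y_i)$ and $v_i=v(y_i)$, and put
\[
\Phi_s=-\eps\log\sum_{i=1}^Me^{(\psi_0(y_i)+sv_i-f_i)/\eps},\qquad
\pi_i=e^{(\Phi_s+\psi_0(y_i)+sv_i-f_i)/\eps}.
\]
Then $\sum_i\pi_i=1$. On $Y$ the function $\Phi_s$ is $D$-Lipschitz, and
\begin{equation}\label{approx}
|\Phi_s-\phi_s|\le(2D+1)/n .
\end{equation}
Let $\bar v_s=\sum_i\pi_iv_i$ and $V_s=\eps^{-1}\sum_i\pi_i|\nabla f_i-\nabla\Phi_s|^2$. Direct differentiation gives
\begin{gather*}
\partial_s\Phi_s=-\bar v_s,\qquad\partial_s\bar v_s=\eps^{-1}\sum_i\pi_i(v_i-\bar v_s)^2,\\
\nabla\Phi_s=\sum_i\pi_i\nabla f_i,\qquad\nabla\pi_i=-\eps^{-1}\pi_i(\nabla f_i-\nabla\Phi_s),\\
\partial_s\nabla\Phi_s=\eps^{-1}\sum_i\pi_i(v_i-\bar v_s)(\nabla f_i-\nabla\Phi_s).
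\end{gather*}
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cov}
|\partial_s\nabla\Phi_s|^2\le V_s\,\partial_s\bar v_s .
\end{equation}

{\bf Step 2: the variance bound.} Apply \eqref{lap} with $y=y_i$ and the test function $\xi\pi_i$, and sum over $i$. Since $\sum_i\langle\nabla\pi_i,\nabla f_i\rangle=-V_s$, we obtain
\begin{equation}\label{var}
\int\xi V_s\,\d\mm\le\Lambda\int\xi\,\d\mm+\int\langle\nabla\xi,\nabla\Phi_s\rangle\,\d\mm
\le\int_S(\Lambda\xi+D|\nabla\xi|)\,\d\mm .
\end{equation}

{\bf Step 3: passing to the limit.} Let $s_n=n^{-1/2}$ and $g_n=2(\Phi_{s_n}-\Phi_{1/2})$. By \eqref{cov} and the Cauchy--Schwarz inequality in $s$,
\[
|\nabla g_n|^2\le4(\bar v_{1/2}-\bar v_{s_n})\int_{s_n}^{1/2}V_s\,\d s .
\]
The function $s\mapsto\bar v_s$ is nondecreasing. So \eqref{approx}, \eqref{slope} and \eqref{order} give, uniformly on $Y$,
\begin{align*}
\bar v_{s_n}&\ge(\Phi_0-\Phi_{s_n})/s_n\ge h_--o(1),\\
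\bar v_{1/2}&\le2(\Phi_{1/2}-\Phi_1)=2h-g+o(1)\le2h-h_-+o(1).
\end{align*}
Fix $\kappa>0$. For large $n$ we have $\bar v_{1/2}-\bar v_{s_n}\le2(G+\kappa)$, and \eqref{var} yields
\[
\int_S\frac{\xi}{G+\kappa}|\nabla g_n|^2\,\d\mm\le4\int_S(\Lambda\xi+D|\nabla\xi|)\,\d\mm .
\]
The functions $g_n$ are $4D$-Lipschitz on $Y$ and converge uniformly to $g$. Thus $\nabla g_n\rightharpoonup\nabla g$ weakly in $L^2$ on $S$. The weight $\xi/(G+\kappa)$ is bounded and independent of $n$, so the inequality passes to $g$ by lower semicontinuity. Letting $\kappa\downarrow0$ completes the proof.
\end{proof}

\subsection{Level set estimate}
For an interval $I$ put
\[
\mathcal E(I)=\int_S\big|I\cap[h_-(x),h(x)]\big|\,\d\rho(x)=\int_I\rho(h_-\le t<h)\,\d t .
\]

\begin{definition}
Let $0<m\le\frac14$. A nonempty interval $J=(t,t')$ is \emph{$m$-admissible} if
\[
\rho(h\in J)\le m\le\min\{\rho(h\le t),\ \rho(h\ge t')\}.
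\]
We denote by $J^*$ the concentric open interval of length $\frac34|J|$.
\end{definition}

\begin{proposition}\label{level}
If $J$ is $m$-admissible, then
\begin{equation}\label{eq:level}
|J|\le Cm^{\frac1N}\qquad\text{and}\qquad|J|^2\le Cm^{\frac1N-1}\,\mathcal E(J^*).
\end{equation}
\end{proposition}

\begin{proof}
Put $r=m^{1/N}$, $\omega=\min\{\delta,r\}$ and $\mathcal E=\mathcal E(J^*)$. The weight $\omega$ is $1$-Lipschitz and vanishes outside $S$. After subtracting the same constant from $h_-,g,h$, we may write $J=(0,8\ell)$ and $J^*=(\ell,7\ell)$.

Lemma \ref{iso}, applied to the truncation of $h/(8\ell)$ to $[0,1]$, gives
\[
m\le\frac{Cr}\ell\int_{S\cap\{h\in J\}}|\nabla h|\,\d\mm\le\frac{Crm}\ell .
\]
So $\ell\le Cr$, which is the first claim.

\medskip
{\bf Step 1: comparison of $g$ and $h$.} Let $e(x)=|J^*\cap[h_-(x),h(x)]|$ and $A=\{x\in S:e(x)\ge\ell\}$, so that $\rho(A)\le\mathcal E/\ell$. If $\rho(A)>m/2$, then $\ell^2\le Cr\ell\le Cr\mathcal E/m$, and we are done. Assume therefore that $\rho(A)\le m/2$.

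If $x\in S\setminus A$ and $2\ell<g(x)<6\ell$, then \eqref{order} forces $[h_-(x),h(x)]\subset J^*$. Thus
\begin{equation}\label{good}
G=e\quad\text{and}\quad h\in J\qquad\text{on }(S\setminus A)\cap\{2\ell<g<6\ell\}.
\end{equation}
Also by \eqref{order}, within $S$ we have $\{h\le0\}\subset\{g\le3\ell\}$ and $\{h\ge8\ell\}\setminus A\subset\{g\ge5\ell\}$. Consequently
\begin{equation}\label{masses}
\rho(2\ell<g<6\ell)\le\tfrac32m,\qquad\rho(g\le3\ell)\ge\tfrac m2,\qquad\rho(g\ge5\ell)\ge\tfrac m2 .
\end{equation}

{\bf Step 2: a lower bound.} Let $\vartheta:\R\to[0,1]$ be $\ell^{-1}$-Lipschitz, equal to $1$ on $[3\ell,5\ell]$ and to $0$ outside $(2\ell,6\ell)$. Define
\[
P=\int_S\omega\,\vartheta(g)\,|\nabla g|\,\d\mm<\infty .
\]
By \eqref{masses}, Lemma \ref{iso} applies to the truncation of $(g-3\ell)/(2\ell)$ to $[0,1]$. It gives
\begin{equation}\label{Plow}
m\ell\le CP .
\end{equation}

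{\bf Step 3: an upper bound.} Take $\xi=\omega\,\vartheta(g)^2$ in Proposition \ref{grad}. We have $\xi\le D\vartheta(g)^2$ and $|\nabla\xi|\le\vartheta(g)^2+2\ell^{-1}\omega\,\vartheta(g)|\nabla g|$. So by \eqref{masses} and \eqref{Plow},
\[
\int_S\omega\,\vartheta(g)^2\frac{|\nabla g|^2}G\,\d\mm\le C\Big(m+\frac P\ell\Big)\le\frac{CP}\ell .
\]
Now split the integral defining $P$. On $A$ use $|\nabla g|\le4D$. On $S\setminus A$ use the Cauchy--Schwarz inequality and \eqref{good}. This gives
\[
P\le4Dr\,\mm(A)+\Big(\frac{CP}\ell\Big)^{1/2}\Big(r\int_Se\,\d\mm\Big)^{1/2}
\le\frac{Cr\mathcal E}\ell+C\Big(P\,\frac{r\mathcal E}\ell\Big)^{1/2}.
\]
Hence $P\le Cr\mathcal E/\ell$, and \eqref{Plow} yields $\ell^2\le Cr\mathcal E/m$.
\end{proof}

\subsection{Transport across the level sets}
Fix a coupling of $\rho$ with $\tilde\rho$ and a coupling of $\mu$ with $\nu$. Gluing them to an optimal plan from $\tilde\rho$ to $\nu$, we obtain random points
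\[
\mathsf x\sim\rho,\qquad\tilde{\mathsf x}\sim\tilde\rho,\qquad\tilde{\mathsf y}\sim\nu,\qquad\mathsf y\sim\mu,
\]
where $(\mathsf x,\tilde{\mathsf x})$ and $(\mathsf y,\tilde{\mathsf y})$ have the chosen laws and $(\tilde{\mathsf x},\tilde{\mathsf y})$ is optimal. Put
\[
H=h(\mathsf x),\qquad Z=2D\big(\d(\mathsf x,\tilde{\mathsf x})+\d(\mathsf y,\tilde{\mathsf y})\big),\qquad Z_I=\big|I\cap[H-Z,H]\big| .
\]

\begin{lemma}\label{flux}
For every interval $I$ we have $\mathcal E(I)\le\E Z_I$.
\end{lemma}

\begin{proof}
Almost surely $\phi_1(\tilde{\mathsf x})+\psi_1(\tilde{\mathsf y})=c(\tilde{\mathsf x},\tilde{\mathsf y})\ge\phi_0(\tilde{\mathsf x})+\psi_0(\tilde{\mathsf y})$, that is, $v(\tilde{\mathsf y})\ge h(\tilde{\mathsf x})$. Since $v$ and $h$ are $2D$-Lipschitz, $v(\mathsf y)\ge H-Z$. On the other hand, $v(y)\le h_-(x)$ for almost every $(x,y)$ with respect to an optimal plan from $\rho$ to $\mu$. Therefore
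\[
\rho(h_->t)\ge\mu(v>t)\ge\PP(H-Z>t).
\]
Subtracting this from $\rho(h>t)=\PP(H>t)$ gives $\rho(h_-\le t<h)\le\PP(H-Z\le t<H)$. Integrate over $t\in I$.
\end{proof}

\begin{proposition}\label{key}
If $J$ is $m$-admissible and $1\le p\le\infty$, then
\[
|J|^2\le Cm^{\frac1N-\frac1p}\,\|Z_J\|_{L^p(\PP)} .
\]
\end{proposition}

\begin{proof}
Let $\ell=|J|/8$ and $b=m^{-1/p}\|Z_J\|_{L^p(\PP)}$. If $b\ge\ell$, the claim follows from the first inequality in \eqref{eq:level}. Suppose $b<\ell$. If $Z_{J^*}>0$, then either $H\in J$, or $H\ge\sup J$; in the latter case $Z_J\ge\ell$. Since $\PP(H\in J)\le m$, Lemma \ref{flux} and H\"older's inequality give, for $p<\infty$,
\[
\mathcal E(J^*)\le\E[Z_J\one_{\{H\in J\}}]+\E[Z_J\one_{\{Z_J\ge\ell\}}]\le mb+\ell^{1-p}mb^p\le2mb .
\]
For $p=\infty$ the second expectation vanishes, and the bound $2mb$ still holds. Now apply the second inequality in \eqref{eq:level}.
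\end{proof}

\subsection{Summation over scales}\label{sum}
Choose a median $t_1=t_1^+=t_1^-$ of $h$, and quantiles $\dots\le t_2^-\le t_1\le t_2^+\le\dots$ with
\[
\rho(h>t_k^+)\le2^{-k}\le\rho(h\ge t_k^+),\qquad\rho(h<t_k^-)\le2^{-k}\le\rho(h\le t_k^-).
\]
The intervals $J_k^+=(t_k^+,t_{k+1}^+)$ and $J_k^-=(t_{k+1}^-,t_k^-)$, $k\ge1$, are pairwise disjoint. Each of them is empty or $2^{-k-1}$-admissible. Put $\tau_k=|J_k^+|+|J_k^-|$. Then, for $k\ge1$,
\begin{equation}\label{tail}
\rho\Big(|h-t_1|>\sum_{j<k}\tau_j\Big)\le2^{1-k}.
\end{equation}
Since $\int h\,\d\rho=0$, we also have $|t_1|\le\|h-t_1\|_{L^1(\rho)}$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose the two couplings optimal for $W_p$, and let $z_k=\|Z_{J_k^+}\|_{L^p(\PP)}+\|Z_{J_k^-}\|_{L^p(\PP)}$. The intervals are disjoint, so $\sum_k(Z_{J_k^+}+Z_{J_k^-})\le Z$. Hence
\begin{equation}\label{zk}
\|(z_k)\|_{\ell^p}\le2\|Z\|_{L^p(\PP)}\le4D\,\W .
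\end{equation}
Put
\[
b_k=2^{-k/q}\tau_k,\qquad\beta=\frac1q+\frac1{2N}-\frac1{2p},\qquad
\gamma=\frac{1+N/q}{1+N/p}=\frac12+\frac\beta{1/p+1/N}.
\]
Propositions \ref{level} and \ref{key} give
\begin{equation}\label{bk}
b_k\le C\min\big\{2^{-k(\frac1q+\frac1N)},\ 2^{-k\beta}z_k^{1/2}\big\}.
\end{equation}
For $q<\infty$, \eqref{tail} and Young's inequality for convolutions of sequences yield
\[
\|h-t_1\|^q_{L^q(\rho)}\le\sum_k2^{1-k}\Big(\sum_{j\le k}\tau_j\Big)^q
=2\sum_k\Big(\sum_{j\le k}2^{-(k-j)/q}b_j\Big)^q\le C\sum_kb_k^q .
\]
For $q=\infty$, \eqref{tail} gives $\|h-t_1\|_{L^\infty(\rho)}\le\sum_kb_k$. Thus $\|h\|_{L^q(\rho)}\le C\|(b_k)\|_{\ell^1}$ for all $q$, and $\|h\|_{L^q(\rho)}\le C\|(b_k)\|_{\ell^q}$ for finite $q$.

If $\W=0$, all $b_k$ vanish. If $\W\ge1$, it suffices to note that $|h|\le2D^2$. So let $0<\W<1$, and let $k_0$ be the least integer with $2^{-k_0(1/p+1/N)}\le\W$. The first bound in \eqref{bk} gives $\sum_{k>k_0}b_k\le C\W^\gamma$. We use the second bound and \eqref{zk} in four cases.
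\begin{itemize}
\item If $\beta>0$, then $\sum_kb_k\le C\W^{1/2}$.
\item If $\beta<0$, then $\sum_{k\le k_0}b_k\le C2^{-k_0\beta}\W^{1/2}\le C\W^\gamma$.
\item If $\beta=0$ and $q<\infty$, then $q>2p$, and so $\|(b_k)\|_{\ell^q}\le C\|(z_k)\|_{\ell^p}^{1/2}\le C\W^{1/2}$.
\item If $\beta=0$ and $q=\infty$, then $p=N$ and $\gamma=\frac12$. H\"older's inequality gives $\sum_{k\le k_0}b_k\le Ck_0^{1-1/(2N)}\W^{1/2}$, and $k_0\le C\log(e+1/\W)$.
\end{itemize}
This proves \eqref{eq:main} and \eqref{eq:log}. Corollary \ref{cor} follows because the potentials are continuous and $\rho$ charges every nonempty open subset of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Choose $\eps_1,\eps_2>0$ and the two couplings so that
\[
\E\min\{\d(\mathsf x,\tilde{\mathsf x}),\eps_1\}\le\eps_1^2,\qquad\E\min\{\d(\mathsf y,\tilde{\mathsf y}),\eps_2\}\le\eps_2^2,
\]
and put $\eps=\eps_1+\eps_2$. For $\tau\ge\eps$ we have $\min\{\d,\tau\}\le\frac\tau{\eps_i}\min\{\d,\eps_i\}$, and hence $\E\min\{Z,\tau\}\le C\tau\eps$. Since $Z_J\le\min\{Z,|J|\}$, Proposition \ref{key} with $p=1$ shows that every $m$-admissible $J$ satisfies $|J|\le Cm^{1/N-1}\eps$. (This is trivial if $|J|<\eps$.) Therefore $\sum_{j<k}\tau_j\le C2^{k(1-1/N)}\eps$. By \eqref{tail},
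\[
t\,\rho(|h-t_1|>t)^{1-\frac1N}\le C\eps\qquad\text{for all }t>0.
\]
As $N/(N-1)>1$, this implies $|t_1|\le\|h-t_1\|_{L^1(\rho)}\le C\eps$, so the same bound holds for $h$. Take the infimum over $\eps_1,\eps_2$.
\end{proof}

\section{Optimality of the estimates}\label{sec3}
All three examples tilt the interfaces between the cells of a discrete target while keeping the mass of each cell fixed. Tilted interfaces also underlie the Euclidean instability examples of \cite{Let,OAI}. Constants in this section may depend on the fixed space and source.

The first two examples live on the half-space
\[
\R^{n-1}\times[0,\infty),\qquad\mm=z^{N-n}\mathcal L^n,\qquad2\le n\le N,
\]
where $z$ is the last coordinate. This is an $\RCD(0,N)$ space, and $\mm$ is Lebesgue measure if $N=n$. If $u$ is a maximum of finitely many affine functions whose gradients lie in the half-space, then $\frac12|\cdot|^2-u$ is, up to a constant, the Kantorovich potential from $\rho$ to $(\nabla u)_\sharp\rho$.

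\subsection{A domain with two tips}\label{tips}
Let
\[
S=\{(x,z):\ 0<z<2,\ |x-e_1|<z\ \text{ or }\ |x+e_1|<z\},
\]
and let $\rho$ be the normalized restriction of $\mm$ to $S$. As a union of two overlapping cones, $S$ is a John domain. For small $r>0$ put
\[
u_\pm=\max\{z,\pm rx_1\},\qquad\mu_\pm=(\nabla u_\pm)_\sharp\rho .
\]
By symmetry $\mu_\pm=(1-m)\delta_{(0,1)}+m\delta_{(\pm re_1,0)}$ with the same $m$, and $m\le Cr^N$. Hence
\[
W_p(\mu_+,\mu_-)\le Cr^{1+N/p},\qquad\|\mu_+-\mu_-\|_{\rm TV}\le Cr^N .
\]
The function $u_+-u_-$ is odd in $x_1$, so it has mean zero. Its modulus is at least $r/2$ on $S\cap\{z<r/4\}$. Therefore
\[
\|\phi_{\mu_+}-\phi_{\mu_-}\|_{L^q(\rho)}\ge C^{-1}r^{1+N/q}.
\]
Letting $r\to0$ excludes every exponent larger than $\frac{1+N/q}{1+N/p}$ in \eqref{eq:main}. It also proves Theorem \ref{opt}(ii).

\subsection{The logarithmic factor}\label{zigzag}
We now make the two tips zigzag, so that many scales contribute equally.

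\paragraph{The source.} Let $3\le n\le N$, and write points as $(x,y,z)\in\R^{n-2}\times\R\times[0,\infty)$. With $r_k=4^{-k}$, let
\[
S=\Big\{0<z<2,\ |y|<2z,\ \min_\pm|x\pm e_1|<z\Big\}\setminus\bigcup_{k\ge1}\Big\{\frac{r_k}2\le z\le r_k,\ (-1)^ky\le z\Big\}.
\]
Put $H_k=S\cap\{r_k<z<2r_k\}$ and $C_k=S\cap\{r_k/2\le z\le r_k\}$. On $C_k$, which joins $H_k$ to $H_{k+1}$, we have $(-1)^ky>z$. For $k\ge2$, each of the two components of the interior of $C_{k-1}\cup H_k\cup C_k$ is a copy of one fixed Lipschitz domain, scaled by $r_k$. Consecutive copies overlap in a fixed proportion. Concatenating John curves in these pieces shows that $S$ is a John domain.

For $k\ge2$ let $L$ be the power of $2$ with $L<k\le2L$, and put
\[
w=4^{-3L},\qquad n_k=r_k/w\ge4^L,\qquad s_{k,j}=-1+\frac{2j-1}{n_k}\quad(1\le j\le n_k).
\]
Note that $n_k$ is even and $\sum_js_{k,j}=0$. Let $\rho$ have density with respect to $\mm$ proportional to
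\[
1+\tfrac12(-1)^j\operatorname{sign}x_1\quad\text{on the sector}\quad H_k\cap\big\{|(-1)^ky-s_{k,j}z|<z/n_k\big\},
\]
and to $1$ on the rest of $S$. In the $j$-th sector, for fixed $y$ and $z$, the function $\frac12-(-1)^jx_1$ has mean zero with respect to this density, and its modulus is at most $2$.

\paragraph{The potentials.} Fix a large power $L$ of $2$, and let $\theta\in\{0,w/4\}$. For $L<k\le2L$ define the convex function
\begin{align*}
U_k^\theta={}&-(-1)^ky-\frac z2+(k-L-1)\theta\\
&+\frac2{n_k}\sum_{j=1}^{n_k}\Big((-1)^ky-s_{k,j}z+\theta\big(\tfrac12-(-1)^jx_1\big)\Big)_+ .
\end{align*}
Put also $U_L^\theta=y-z/2$ and $U_{2L+1}^\theta=y-z/2+L\theta$. Since $2\theta\le r_k/(2n_k)$, all the positive parts vanish on $C_{k-1}$ and none vanishes on $C_k$. Therefore
\begin{equation}\label{match}
U_k^\theta=U_{k+1}^\theta=|y|-\frac z2+(k-L)\theta\quad\text{on }C_k,\qquad L\le k\le2L .
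\end{equation}
For $L<k\le2L$, the function $U_k^0$ is the maximum of $sy-s^2z/2$ over the grid of mesh $2/n_k$ in $[-1,1]$. On $S$ it differs from the maximum over all of $[-1,1]$ by at most $3z/n_k$. As $w\le4^{-L}r_k$, we get on $S$, for large $L$,
\begin{equation}\label{close}
|U_k^\theta-U_{k+1}^\theta|\le\begin{cases}C4^{-L}\max\{z,r_k\},&L<k<2L,\\6\max\{z,r_k\},&k\in\{L,2L\}.\end{cases}
\end{equation}
Let $\lambda_L=\lambda_{2L}=100$, let $\lambda_k=1/L$ for $L<k<2L$, and define
\[
u^\theta=z+\max_{L\le k\le2L+1}\Big\{U_k^\theta+\sum_{i=k}^{2L}\lambda_i\big(z-\tfrac34r_i\big)\Big\}.
\]
This function is convex and piecewise affine. Its gradients lie in a compact subset of the half-space independent of $L$.

The $k$-th term of the maximum minus the next one is $\lambda_k(z-\frac34r_k)+U_k^\theta-U_{k+1}^\theta$. On $S$ this has the sign of $z-\frac34r_k$. Indeed, on $C_k$ we use \eqref{match}, and elsewhere we use \eqref{close} together with $|z-\frac34r_k|\ge\frac14\max\{z,r_k\}$. So for both values of $\theta$, the maximum is attained by the $k$-th term on the layer $S\cap\{\frac34r_k<z<\frac34r_{k-1}\}$, for $L<k\le2L$. It is attained by the first term above these layers and by the last term below them.

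\paragraph{The estimate.} In the $k$-th layer, the $j$-th crease of $U_k^\theta$ stays in the $j$-th sector of $H_k$. When $\theta$ passes from $0$ to $w/4$, the crease moves in the $y$ direction by an amount of mean zero, and the density in the sector does not depend on $y$. Hence corresponding cells of $u^0$ and $u^{w/4}$ have equal mass.

Their gradients differ by at most $w/(2n_k)=w^2/(2r_k)$ in the $k$-th layer, whose mass is at most $Cr_k^N$. They agree outside the $L$ layers. Thus the measures $\mu=(\nabla u^0)_\sharp\rho$ and $\nu=(\nabla u^{w/4})_\sharp\rho$ satisfy
\[
W_N(\mu,\nu)\le CL^{1/N}w^2 .
\]
On the other hand, $u^{w/4}-u^0$ equals $0$ above the layers and $Lw/4$ below them. So $\|\phi_\mu-\phi_\nu\|_{L^\infty(\rho)}\ge Lw/8$.

If \eqref{eq:log} held with a power $\kappa\ge0$ of the logarithm, then, as $\log(1/w)$ is proportional to $L$, we would get $Lw\le CL^{\frac1{2N}+\kappa}w$. Letting $L\to\infty$ forces $\kappa\ge1-\frac1{2N}$. This proves Theorem \ref{opt}(iii).

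\subsection{A curved square}
In the last example an oscillating curvature turns alternating tilts of the interfaces into a drift of the potential.

\paragraph{The metric.} We may assume that $\eps_0$ is small. Choose nondegenerate closed intervals $I_k$, and smooth functions $0\le\chi_k\le1$ which equal $1$ on $I_k$ and have pairwise disjoint supports in $(\frac14,\frac34)$. Put
\[
F_k(z)=\eps_kw_k^2\,\chi_k(z)\cos(\pi z/w_k),\qquad\eps_k=1/k .
\]
Here $0<w_k\le(\eps_k|I_k|)^k$ is so small that $|F_k'|\le4\eps_kw_k$ and $|F_k''|\le10\eps_k$. The series $F=\sum_{k\ge k_0}F_k$ converges in $C^2$, and $\|F\|_{C^2}\le\eps_0$ if $k_0$ is large.

The square $Q$ is geodesically convex in $(\R^2,(1+2F)\,\d x^2+\d z^2)$, because truncating both coordinates to $[0,1]$ shortens every curve with endpoints in $Q$ that leaves $Q$. We fix a large $k$ and write $I,\eps,w$ for $I_k,\eps_k,w_k$. Note that $w\le\eps^2$. All error terms below are uniform in $k$.

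\begin{lemma}\label{cost}
If $P=(x,z)$ and $P'=(x',z')$ belong to $[0,1]\times I$, then
\[
c(P,P')=\frac{(x-x')^2+(z-z')^2}2+(x-x')^2\int_0^1F\big(z+t(z'-z)\big)\,\d t+O(\eps^2w^2).
\]
\end{lemma}

\begin{proof}
Write the second coordinate of a path from $P$ to $P'$ as $z_t+\zeta(t)$, where $z_t=z+t(z'-z)$ and $\zeta(0)=\zeta(1)=0$. Put $\sigma=\|\dot\zeta\|_{L^2(0,1)}\ge\|\zeta\|_\infty$. Minimizing the energy in the first coordinate gives
\[
c(P,P')=\frac{(z-z')^2}2+\inf_\zeta\Big\{\frac{\sigma^2}2+\frac{(x-x')^2}2\Big(\int_0^1\frac{\d t}{1+2F(z_t+\zeta(t))}\Big)^{-1}\Big\}.
\]
The function $F-F_k$ vanishes on $I$ and its second derivative is bounded by $\eps_0$. Therefore
\[
F(z_t+\zeta)=F(z_t)+O(\eps w\sigma+\eps_0\sigma^2),\qquad F(z_t+\zeta)^2=O(\eps^2w^4+\eps_0\sigma^2).
\]
So the expression in braces equals
\[
\frac{(x-x')^2}2+(x-x')^2\int_0^1F(z_t)\,\d t+\frac{\sigma^2}2+O(\eps w\sigma+\eps_0\sigma^2+\eps^2w^4).
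\]
For the upper bound take $\zeta=0$. For the lower bound absorb the error terms into $\sigma^2/2$, at the cost of $O(\eps^2w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
{\bf Step 1: the targets.} Choose odd integers $j_0<j_1$ such that $(j_0+\frac12)w$ and $(j_1+\frac12)w$ lie in $I$, and $n:=j_1-j_0\ge|I|/(2w)$. Let $\theta\in\{0,\theta_0\}$, where $\theta_0>0$ is a small constant depending only on $\rho$. For $j_0\le j\le j_1$ put
\[
y_j^\theta=\Big(\theta w^2\,\frac{1+(-1)^j}2,\ \big(j+\tfrac12\big)w\Big).
\]
The first and last of these points do not depend on $\theta$.

For $j_0<j\le j_1$ use the coordinate $u=z/w-j$. Let $R_j=Q\cap\{|u|\le\frac12\}$ and $\Sigma=\bigcup_jR_j$. By Lemma \ref{cost}, on all of $\Sigma$,
\begin{equation}\label{Dj}
D_j^\theta:=\frac{c(\cdot,y_{j-1}^\theta)-c(\cdot,y_j^\theta)}{w^2}=u+(-1)^j\big(\theta x+\eps x^2\,\Gamma(u)\big)+O(\eps^2),
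\end{equation}
where
\[
\Gamma(u)=\frac1{u+\frac12}\int_{-1/2}^u\cos\pi t\,\d t-\frac1{\frac12-u}\int_u^{1/2}\cos\pi t\,\d t .
\]
The function $\Gamma$ extends to a smooth odd function on $\R$. It is bounded with bounded derivative, and $\Gamma'(0)=4-8/\pi>0$. For small $\theta_0$ and large $k$, we have $|D_j^\theta-u|\le\frac1{10}$ on $\Sigma$.

Since $\rho$ has no atoms, there are a number $\lambda_j^\theta$ and a Borel set $E_j^\theta$ such that
\[
R_j\cap\{D_j^\theta>\lambda_j^\theta\}\subset E_j^\theta\subset R_j\cap\{D_j^\theta\ge\lambda_j^\theta\},\qquad\rho(E_j^\theta)=\rho(R_j\cap\{u>0\}).
\]
Necessarily $|\lambda_j^\theta|\le\frac1{10}$. Let $T^\theta$ send $E_j^\theta$ to $y_j^\theta$ and $R_j\setminus E_j^\theta$ to $y_{j-1}^\theta$. Let it send the part of $Q$ above $\Sigma$ to $y_{j_1}^\theta$, and the part below $\Sigma$ to $y_{j_0}^\theta$. The mass which $\mu^\theta=T^\theta_\sharp\rho$ gives to $y_j^\theta$ does not depend on $\theta$. Hence
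\begin{equation}\label{Winf}
W_\infty(\mu^0,\mu^{\theta_0})\le Cw^2 .
\end{equation}

{\bf Step 2: the potentials.} Put
\[
\psi_j^\theta=-w^2\sum_{j_0<i\le j}\lambda_i^\theta,\qquad\phi^\theta=\min_j\{c(\cdot,y_j^\theta)-\psi_j^\theta\}.
\]
We claim that at almost every $P$ the minimum is attained at $T^\theta(P)$. The $(j-1)$-th term minus the $j$-th term is $w^2(D_j^\theta-\lambda_j^\theta)$. On $\Sigma\cap\{|u|\ge\frac12\}$, both this difference and $D_j^\theta$ have the sign of $u$. With the definition of $E_j^\theta$, this proves the claim on $\Sigma$.

If $P$ lies above $\Sigma$, a geodesic from $P$ to $y_j^\theta$ meets the upper edge of $\Sigma$ at a point $P'$. The signs just found give
\[
c(P',y_j^\theta)-c(P',y_{j_1}^\theta)\ge\max\{0,\ \psi_j^\theta-\psi_{j_1}^\theta\}.
\]
In particular $\d(P',y_j^\theta)\ge\d(P',y_{j_1}^\theta)$. With $s=\d(P,P')$, it follows that
\begin{align*}
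c(P,y_j^\theta)-c(P,y_{j_1}^\theta)&\ge\tfrac12\big(s+\d(P',y_j^\theta)\big)^2-\tfrac12\big(s+\d(P',y_{j_1}^\theta)\big)^2\\
&\ge c(P',y_j^\theta)-c(P',y_{j_1}^\theta)\ge\psi_j^\theta-\psi_{j_1}^\theta .
\end{align*}
Points below $\Sigma$ are treated in the same way, and the claim follows. Thus $\phi^\theta$ is, up to a constant, the Kantorovich potential from $\rho$ to $\mu^\theta$. Moreover
\begin{equation}\label{drift}
\phi^{\theta_0}-\phi^0=0\ \text{ below }\Sigma,\qquad
\phi^{\theta_0}-\phi^0=w^2\sum_j(\lambda_j^{\theta_0}-\lambda_j^0)\ \text{ above }\Sigma .
\end{equation}

{\bf Step 3: the drift.} Let $\rho_j\in\mathcal P([0,1])$ be obtained by restricting the Lebesgue density of $\rho$ to the line $z=jw$ and normalizing. Let $\bar x_j$ be its mean. By \eqref{Dj}, the set $E_j^\theta$ lies between the sets $R_j\cap\{u>U(x)\pm C\eps^2\}$, where
\[
U(x)=\lambda_j^\theta-(-1)^j\theta x-(-1)^j\eps x^2\,\Gamma\big(\lambda_j^\theta-(-1)^j\theta x\big).
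\]
The density of $\rho$ is Lipschitz and $w\le\eps^2$. So the mass constraint on $E_j^\theta$ gives $\int U\,\d\rho_j=O(\eps^2)$. This first shows that $\lambda_j^\theta=(-1)^j\theta\bar x_j+O(\eps)$. Substituting this into $\Gamma$, and using that $\Gamma$ is odd, we find
\[
\lambda_j^\theta=(-1)^j\theta\bar x_j-\eps\int x^2\,\Gamma\big(\theta(x-\bar x_j)\big)\,\d\rho_j(x)+O(\eps^2).
\]
The integral vanishes for $\theta=0$. In general it equals
\[
\frac{\theta\,\Gamma'(0)}2\iint(x-x')^2(x+x')\,\d\rho_j(x)\,\d\rho_j(x')+O(\theta^3).
\]
The densities of the $\rho_j$ are uniformly bounded below. We can therefore fix $\theta_0$ so that, for $\theta=\theta_0$, this quantity is at least some $\kappa>0$ independent of $j$ and $k$. Finally, $n$ is even and $|\bar x_{j+1}-\bar x_j|\le Cw$, so $\sum_j(-1)^j\bar x_j=O(nw)$. For large $k$ we conclude that
\[
\sum_j(\lambda_j^{\theta_0}-\lambda_j^0)\le-\kappa n\eps+Cn\eps^2\le-\tfrac12\kappa n\eps .
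\]
The two regions in \eqref{drift} contain $Q\cap\{z<\frac14\}$ and $Q\cap\{z>\frac34\}$ respectively. Hence
\[
\|\phi_{\mu^{\theta_0}}-\phi_{\mu^0}\|_{L^1(\rho)}\ge C^{-1}n\eps w^2\ge C^{-1}\eps|I|\,w\ge C^{-1}w^{1+1/k}.
\]
Comparing with \eqref{Winf} and letting $k\to\infty$ excludes every $\alpha>\frac12$.

\medskip
{\bf Step 4: curvature.} The Gauss curvature of the metric is $O(\eps_0)$. Given $N>2$, let $V=\frac{N-2}8(x^2+z^2)$. For the flat metric,
\[
\nabla^2V-\frac{\d V\otimes\d V}{N-2}\ge\frac{N-2}8\quad\text{on }Q.
\]
So for small $\eps_0$, the $N$-Bakry--\'Emery tensor of $e^{-V}{\rm vol}$ is at least $\frac{N-2}{16}$ on $Q$.

A convex subset of a smooth weighted surface with Bakry--\'Emery tensor at least $K$ is $\RCD(K,N)$, and this condition is stable under measured Gromov--Hausdorff convergence \cite{AGS,EKS}. We apply this to the partial sums of $F$, which are smooth and converge in $C^2$. It follows that $(Q,e^{-V}{\rm vol})$ is $\RCD(\frac{N-2}{16},N)$, and that $(Q,{\rm vol})$ is $\RCD(-C\eps_0,2)$. Both measures have positive Lipschitz densities. Normalizing the measure and rescaling the distance gives the last assertion of the theorem.
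\end{proof}

\begin{remark}
The same proof applies with $F=F_k$. The metrics are then smooth and converge to the flat one in $C^2$. Hence, even among smooth metrics with two-sided curvature bounds, no estimate with exponent $\alpha>\frac12$ holds with a uniform constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{opt}]
Parts (ii) and (iii) were proved in \S\ref{tips} and \S\ref{zigzag}. In part (i), exponents larger than $\frac{1+N/q}{1+N/p}$ are excluded by \S\ref{tips}. Exponents larger than $\frac12$ are excluded by Theorem \ref{curved}, since $\|\cdot\|_{L^1(\rho)}\le\|\cdot\|_{L^q(\rho)}$ and $W_p\le W_\infty$.
\end{proof}

\begin{appendices}
\section{Isoperimetric inequality: local to global}\label{app}
The following lemma is a variant of the improved Poincar\'e inequality on John domains \cite{HS}. It is proved by the usual chaining argument \cite{HK}. The weight vanishes on $\partial S$, which is what makes it a legitimate test function in Proposition \ref{grad}.

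\begin{lemma}\label{iso}
Let $0<m\le1$, $r=m^{1/N}$ and $\omega=\min\{\delta,r\}$. If $f:S\to[0,1]$ is Lipschitz, $\rho(f=0)\ge m/2$ and $\rho(f=1)\ge m/2$, then
\[
m\le C\int_S\omega\,|\nabla f|\,\d\mm .
\]
\end{lemma}

\begin{proof}
Denote the integral by $M$. Put
\[
T=\delta(x_0)/\eta,\qquad t_i=T(1-\eta/8)^i,\qquad r_i=\eta t_i/8\qquad(i\ge0).
\]
The John curve $\gamma$ of a point $x\in S$ has length at most $T$. Extend it by the constant value $x_0$ to $[0,T]$. It remains $1$-Lipschitz and still satisfies $\delta(\gamma(t))\ge\eta t$. The balls $B_i=B(\gamma(t_i),r_i)$ satisfy
\[
B_{i+1}\subset2B_i,\qquad4B_i\subset S\cap B(x,2t_i),\qquad\delta\ge r_i\ \text{ on }4B_i,
\]
and $B_0$ does not depend on $x$.

Replacing $f$ by $1-f$ if necessary, assume that $f_{B_0}\le\frac12$. If $f(x)=1$, then $f_{B_i}\to1$. By doubling and \eqref{poinc},
\begin{equation}\label{chain}
\frac12\le\sum_i|f_{B_{i+1}}-f_{B_i}|\le C\sum_ir_i\,|\nabla f|_{4B_i}.
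\end{equation}
If $r_i\ge r$, then $\omega=r$ on $4B_i$. By \eqref{volume} and $N>1$, these indices contribute at most
\[
C\sum_{r_i\ge r}r_i^{1-N}\,\frac Mr\le\frac{CM}{r^N}=\frac{CM}m
\]
to the right-hand side of \eqref{chain}. If this bound exceeds $\frac14$, we are done.

Otherwise the indices with $r_i<r$ contribute at least $\frac14$. For these indices and $z\in4B_i$, we have $\omega(z)\ge r_i$ and $\mm(B(z,2t_i))\le C\mm(4B_i)$. So for every $x$ with $f(x)=1$,
\[
1\le C\sum_ir_i\int_{S\cap\{\omega\ge r_i\}}\frac{\one_{B(z,2t_i)}(x)}{\mm(B(z,2t_i))}\,|\nabla f|(z)\,\d\mm(z).
\]
Integrating in $x$ over $\{f=1\}$ and using Fubini's theorem, we obtain
\[
\frac m{2a_2}\le\mm(\{f=1\})\le C\int_S\Big(\sum_{r_i\le\omega(z)}r_i\Big)|\nabla f|(z)\,\d\mm(z)\le CM .\qedhere
\]
\end{proof}
\end{appendices}

\end{document}
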